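\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{example}[Theorem]{Example}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathscr A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mb}{\mathrm{Mb}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The Gram determinants of the M\"obius band and of the disc with two holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Chen's conjectural product formula for the Gram determinant of type $\Mb$, together with a version for any bound on the number of arcs through the crosscap. We also factor the Gram determinant of the disc with two holes into polynomials with binomial multiplicities, as Przytycki and Zhu predicted.
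\end{abstract}

\maketitle

\section{Introduction}

Gluing two systems of arcs along the boundary of a surface produces closed curves, and recording these curves gives a bilinear form. For the disc, this form underlies Lickorish's construction of the Witten--Reshetikhin--Turaev invariants \cite{Li}, and its determinant is the meander determinant \cite{DGG}. For the annulus, the determinant is known from \cite{MS,GL,CP}. The next two surfaces are the M\"obius band and the disc with two holes.

The determinant for the M\"obius band, said to be of type $\Mb$, was introduced by Przytycki. In 2009, Qi Chen conjectured a product formula for it; see \cite{BIMP,Book}. Ibarra and Montoya-Vega \cite{IM} conjectured a similar formula for type $(\Mb)_1$, where at most one arc passes through the crosscap. As far as we know, the earlier results on these conjectures consist of small cases and divisibility by some of the predicted factors \cite{Book,IM,CIM}. For the disc with two holes, Przytycki and Zhu \cite{PZ} proved that the determinant for $n-1$ arcs divides the one for $n$ arcs. Their computations led them to conjecture that the factors which appear for $k$ arcs recur for $n$ arcs with multiplicity $\binom{2n}{n-k}$, as they do for the annulus.

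Our method comes from the work of Rui and Song \cite{RS} on the semisimplicity of quantized walled Brauer algebras. To locate the zeros of a Gram determinant, they move down the tower of algebras until a submodule has no arcs left, and then compare the scalars by which a central element acts on two cell modules. We apply this to the annular Temperley--Lieb category. There the differences of the scalars are the denominators of explicit vectors, and so the comparison gives the determinant itself. Decomposing annular modules by lowest weight vectors is due to Graham--Lehrer \cite{GL} and Jones \cite{Jo}.

The purpose of this paper is to prove the two formulas for the M\"obius band and the binomial factorization for two holes. Section~2 recalls the annular category, its central elements and the determinants of its cell modules. In section~3, we reduce a Gram determinant to one scalar for each lowest weight vector. These scalars are computed for the M\"obius band in section~4. The result is Theorem~\ref{mainMb}, which contains the conjectures of Chen and of Ibarra--Montoya-Vega, and gives a criterion for non-degeneracy over any field. The disc with two holes is treated in section~5, where the main result is Theorem~\ref{mainPZ}.

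\section{The annular Temperley--Lieb category}

Let $\Lambda=\C[q,q^{-1}]$ and $d=-q-q^{-1}$. The Chebyshev polynomial $T_k$ is defined by $T_k(s+s^{-1})=s^k+s^{-k}$. Thus $T_k(d)=(-1)^k(q^k+q^{-k})$. We write $N(n,k)=\binom{2n}{n-k}$.

\begin{Defn}\cite{GL}
Take an annulus with $2m$ marked points on its inner boundary and $2n$ on its outer boundary. A \emph{diagram from $m$ to $n$} is a system of disjoint arcs joining the marked points in pairs, together with some non-contractible circles disjoint from the arcs and from each other. Diagrams are taken up to isotopy fixing the boundary. They form a basis of a free $\Lambda$-module $\A(m,n)$. The product $\alpha\beta$ is obtained by placing $\alpha$ around $\beta$ and replacing each contractible circle by the factor $d$.
\end{Defn}

Inversion of the annulus gives an anti-involution $\alpha\mapsto\alpha^*$. Let $o\in\A(0,0)$ be the non-contractible circle. For $n\ge1$, number the marked points counterclockwise, and let $\Omega\in\A(n,n)$ be the rotation which joins the inner point $i$ to the outer point $i+1$. Then $\Omega^*=\Omega^{-1}$. Since a full twist can be pushed through the annulus,
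\begin{equation}\label{twist}
\Omega^{2n}\alpha=\alpha\,\Omega^{2m}\qquad\text{for }\alpha\in\A(m,n),\ m,n\ge1.
\end{equation}

A diagram has \emph{rank} $l$ if exactly $2l$ of its arcs join the two boundary circles. For $1\le l\le n$, consider the diagrams of rank $l$ from $l$ to $n$. Let $B(n,l)$ be a set of representatives for their orbits under right multiplication by $\Omega$, with $B(l,l)=\{1\}$. Let $B(n,0)$ be the set of diagrams from $0$ to $n$ without circles. Then $|B(n,l)|=N(n,l)$. A diagram of rank $l$ from $m$ to $n$ has a unique expression
\begin{equation}\label{normal}
a\,\Omega^i b^*\quad(l\ge1,\ i\in\Z)\qquad\text{or}\qquad a\,o^i b^*\quad(l=0,\ i\ge0),
\end{equation}
with $a\in B(n,l)$ and $b\in B(m,l)$.

\begin{Defn}\label{hoop}
For $n\ge1$, draw the $2n$ radial segments and the core circle of the annulus. Given $\sigma\in\{\pm1\}^{2n}$, smooth the $i$th crossing as follows. If $\sigma_i=1$, join the inner half of the segment to the part of the circle leaving in the counterclockwise direction, and the outer half to the other part. If $\sigma_i=-1$, make the opposite choice. Call the resulting diagram $\alpha_\sigma$, and put
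\[
F=\sum_\sigma q^{(\sigma_1+\dots+\sigma_{2n})/2}\alpha_\sigma,\qquad
\bar F=\sum_\sigma q^{-(\sigma_1+\dots+\sigma_{2n})/2}\alpha_\sigma .
\]
For $n=0$, put $F=\bar F=o$.
\end{Defn}

The next result is well known. These two elements take the place of the central element $c_{r,s}$ of \cite{RS}.

\begin{Lemma}\label{central}
\begin{enumerate}
\item[(a)] $F\alpha=\alpha F$ and $\bar F\alpha=\alpha\bar F$ for all $\alpha\in\A(m,n)$.
\item[(b)] For $n\ge1$, modulo diagrams of rank less than $n$ in $\A(n,n)$,
\[
F\equiv q^n\Omega+q^{-n}\Omega^{-1},\qquad \bar F\equiv q^{-n}\Omega+q^{n}\Omega^{-1}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
With $A=q^{1/2}$, the two elements are the Kauffman bracket expansions \cite{Ka} of a circle lying above all the radial segments and of one lying below them. Such a circle slides across $\alpha$ by Reidemeister moves of type II, which gives (a). The two constant sequences $\sigma$ give $\Omega^{\pm1}$. Any other $\sigma$ has $(\sigma_i,\sigma_{i+1})=(1,-1)$ for some $i$ modulo $2n$, and then $\alpha_\sigma$ joins the inner points $i$ and $i+1$. This gives (b).
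\end{proof}

For $a,b\in B(n,l)$, the product $b^*a$ is a power of $d$ times a diagram from $l$ to $l$. For $l\ge1$, let $\Gamma_{n,l}(\omega)$ be the matrix whose $(a,b)$ entry is $d^j\omega^i$ if $b^*a=d^j\Omega^i$, and is $0$ if $b^*a$ has rank less than $l$. Let $\Gamma_{n,0}(z)$ be the matrix whose $(a,b)$ entry is $d^jz^i$ when $b^*a=d^jo^i$. These are the Gram matrices of the cell modules, and their determinants are known.

\begin{Theorem}\cite{MS,GL,CP,MSA}\label{celldet}
For $1\le l\le n$,
\begin{align*}
\det\Gamma_{n,0}(z)&=\prod_{k=1}^n\big(T_k(d)^2-z^2\big)^{N(n,k)},\\
\det\Gamma_{n,l}(\omega)&=\prod_{k=l+1}^n\big(T_{2k}(d)-\omega^2-\omega^{-2}\big)^{N(n,k)}.
\end{align*}
\end{Theorem}

\section{Lowest weight vectors and Gram determinants}

In this section $K$ is a field of rational functions over $\C$ in $q$, $z$ and possibly further variables. A \emph{module} is a family $M=(M_n)_{n\ge0}$ of finite dimensional $K$-spaces on which the $\A(m,n)$ act associatively, with $\A(m,n)M_m\subseteq M_n$.

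\begin{Defn}\label{cellgen}
Let $I$ be a set consisting of a symbol $0$, of \emph{level} $0$, and of some pairs $(l,\omega)$, of \emph{level} $l\ge1$, where $\omega$ is a root of unity. Suppose that $m_\iota\in M_l$ is given for each $\iota\in I$ of level $l$. We call the $m_\iota$ \emph{cellular generators} of $M$ if
\begin{enumerate}
\item[(a)] $o\,m_0=z\,m_0$ and $\Omega\, m_{(l,\omega)}=\omega\, m_{(l,\omega)}$;
\item[(b)] for every $n$, the elements $a\,m_\iota$, with $\iota$ of level $l\le n$ and $a\in B(n,l)$, form a basis of $M_n$.
\end{enumerate}
\end{Defn}

Fix such a module. Let $M^{<l}$ be spanned by the basis elements $a\,m_\iota$ with $\iota$ of level less than $l$. It contains $M_j$ for every $j<l$. Put $\lambda_0=\bar\lambda_0=z$ and
\[
\lambda_{(l,\omega)}=q^l\omega+q^{-l}\omega^{-1},\qquad
\bar\lambda_{(l,\omega)}=q^{-l}\omega+q^{l}\omega^{-1}.
\]
The scalars $\lambda_\iota$ are pairwise distinct.

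\begin{Lemma}\label{scalar}
Each $M^{<l}$ is a submodule. If $\iota$ has level $l$ and $a\in B(n,l)$, then
\[
Fa\,m_\iota\equiv\lambda_\iota a\,m_\iota,\qquad \bar Fa\,m_\iota\equiv\bar\lambda_\iota a\,m_\iota\pmod{M^{<l}}.
\]
\end{Lemma}

\begin{proof}
We prove the first assertion by induction on $l$. Let $\iota'$ have level $j<l$, and let $\alpha$ be a diagram from $j$ to $n$. If $\alpha$ has rank $j$, then $\alpha m_{\iota'}$ is a multiple of some $a\,m_{\iota'}$, by \eqref{normal}. Otherwise $\alpha$ factors through some $j'<j$, and $\alpha m_{\iota'}\in M^{<j}$ by induction. So $M^{<l}$ is a submodule. The congruences now follow from Lemma~\ref{central}, since $Fa\,m_\iota=aF\,m_\iota$ and likewise for $\bar F$.
\end{proof}

For $\iota\in I$, define
\begin{equation}\label{proj}
P_\iota(X)=\prod_{\iota'}\frac{X-\lambda_{\iota'}}{\lambda_\iota-\lambda_{\iota'}},\qquad v_\iota=P_\iota(F)\,m_\iota ,
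\end{equation}
where $\iota'$ runs over the elements of $I$ whose level is less than that of $\iota$. In particular, $v_0=m_0$.

\begin{Prop}\label{lowest}
Let $\iota=(l,\omega)$. Then $v_\iota$ is the unique $v\in m_\iota+M_l^{<l}$ which satisfies $\Omega v=\omega v$ and is killed by every diagram of rank less than $l$. Further, $Fv_\iota=\lambda_\iota v_\iota$ and $\bar Fv_\iota=\bar\lambda_\iota v_\iota$.
\end{Prop}

\begin{proof}
By Lemma~\ref{scalar}, $P_\iota(F)$ kills $M^{<l}$ and $v_\iota\equiv m_\iota\pmod{M^{<l}}$. Since $F$ commutes with all diagrams, $\Omega v_\iota=\omega v_\iota$. If $\alpha$ has rank less than $l$, then $\alpha m_\iota\in M^{<l}$, and so $\alpha v_\iota=P_\iota(F)\alpha m_\iota=0$.

Let $v$ be any vector with the stated properties. Lemma~\ref{central}(b) gives $Fv=\lambda_\iota v$ and $\bar Fv=\bar\lambda_\iota v$. Hence $v=P_\iota(F)v=P_\iota(F)m_\iota=v_\iota$.
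\end{proof}

Let $M'$ be a second module, with elements $m'_\iota$, $\iota\in I$, that satisfy Definition~\ref{cellgen} except that $\Omega\, m'_{(l,\omega)}=\omega^{-1}m'_{(l,\omega)}$. A family of bilinear forms $M_n\times M_n'\to K$ is \emph{invariant} if $\langle\alpha u,u'\rangle=\langle u,\alpha^*u'\rangle$ for all diagrams $\alpha$. Given an invariant form, put
\[
c_\iota=\langle v_\iota,m'_\iota\rangle .
\]
We abbreviate $\Gamma_{n,0}(z)$ and $\Gamma_{n,l}(\omega)$ to $\Gamma_{n,\iota}$.

\begin{Theorem}\label{reduce}
Let $0\le e\le n$. Consider the matrix of an invariant form on the basis elements $a\,m_\iota\in M_n$ and $b\,m'_{\iota'}\in M'_n$ with $\iota,\iota'$ of level at most $e$, rows and columns being ordered in the same way. Its determinant is
\[
\prod_{l=0}^{e}\ \prod_{\iota\text{ of level }l} c_\iota^{\,N(n,l)}\det\Gamma_{n,\iota}.
\]
\end{Theorem}

\begin{proof}
Replacing each $a\,m_\iota$ by $a\,v_\iota$ is a unitriangular change of basis. Let $\iota,\iota'$ have levels $l,l'$. We have
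\[
\langle a\,v_\iota,b\,m'_{\iota'}\rangle=\langle b^*a\,v_\iota,m'_{\iota'}\rangle .
\]
If $l'<l$, this vanishes by Proposition~\ref{lowest}. So the matrix is block triangular with respect to the level. If $l'=l$, the entry equals $(\Gamma_{n,\iota})_{ab}\langle v_\iota,m'_{\iota'}\rangle$. For $\iota=(l,\omega)$ and $\iota'=(l,\eta)$, invariance gives
\[
\langle v_\iota,m'_{\iota'}\rangle=\langle\Omega v_\iota,\Omega m'_{\iota'}\rangle=\omega\eta^{-1}\langle v_\iota,m'_{\iota'}\rangle ,
\]
which forces $\langle v_\iota,m'_{\iota'}\rangle=0$ when $\omega\ne\eta$. Thus the diagonal block of level $l$ is the direct sum of the matrices $c_\iota\Gamma_{n,\iota}$.
\end{proof}

\section{The Gram determinant of type $\Mb$}

Two M\"obius bands glued along their boundaries form a Klein bottle. Up to isotopy, it contains five simple closed curves, to which we attach variables. They are the contractible curve $d$, the core $x$ of the first band, the core $y$ of the second band, the common boundary $z$, and the two-sided non-separating curve $w$. The \emph{weight} of a system of disjoint closed curves is the product of the variables of its components.

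\begin{Defn}\cite{BIMP,Book}
Let $\Mb_n$ be the set of isotopy classes of systems of $n$ disjoint arcs joining $2n$ marked points on the boundary of a M\"obius band. For $u,u'\in\Mb_n$, draw $u$ in the first band and $u'$ in the second, and identify the marked points with equal labels. Let $\langle u,u'\rangle$ be the weight of the resulting curves. The \emph{Gram matrix of type $\Mb$} is $G_n=(\langle u,u'\rangle)_{u,u'\in\Mb_n}$.
\end{Defn}

An arc is \emph{essential} if it does not cut off a disc. Let $G_{n,e}$ be the principal submatrix of $G_n$ on the systems with at most $e$ essential arcs. Thus $G_{n,n}=G_n$, and $G_{n,1}$ is the matrix of type $(\Mb)_1$ in \cite{IM}.

In this section $K_0=\C(q,x,y,z)$ and $K=K_0(w)$. Let $M_n$ be the $K$-space with basis $\Mb_n$. A diagram acts by being attached as a collar. Each closed curve that arises is deleted, with a factor $d$, $x$ or $z$ according as it is contractible, a core, or parallel to the boundary. Define $M'$ in the same way with $y$ in place of $x$. The form is invariant, since $\langle\alpha u,u'\rangle$ and $\langle u,\alpha^*u'\rangle$ are weights of the same system of curves.

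View the M\"obius band as an annulus whose inner boundary is identified with itself antipodally. Let $m_l\in\Mb_l$ consist of the $2l$ radial segments. Then $\Omega m_l=m_l$ for $l\ge1$, and $\langle m_l,m_l\rangle=w^l$. Disjoint essential arcs in the band are parallel, so their ends are paired antipodally in their cyclic order. A system is therefore determined by its inessential arcs and the discs they cut off; see \cite{Book}. In other words, the systems in $\Mb_n$ with $l$ essential arcs are the $a\,m_l$ with $a\in B(n,l)$, each occurring once.

So the $m_l$ are cellular generators of both $M$ and $M'$, with $I=\{0\}\cup\{(l,1)\mid l\ge1\}$. We write $\lambda_l,P_l,c_l$ for the objects of section~3. In particular, $c_0=1$ and $\lambda_l=(-1)^lT_l(d)$ for $l\ge1$.

Define a $K_0$-linear operator $\Phi$ on $K_0[w]$ by
\[
\Phi(w^k)=\langle Fm_k,m_k\rangle\qquad(k\ge0).
\]
Note that $\Phi(1)=z$.

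\begin{Lemma}\label{Phi}
If $u,u'$ are $K_0$-linear combinations of elements of $\Mb_n$, then $\langle Fu,u'\rangle=\Phi\langle u,u'\rangle$.
\end{Lemma}

\begin{proof}
We may take $u,u'\in\Mb_n$, and we use induction on $n$. Observe that the structure constants of $M$ and $M'$ lie in $K_0$. If $u=a\,m_l$ with $l<n$, then
\[
\langle Fu,u'\rangle=\langle Fm_l,a^*u'\rangle=\Phi\langle m_l,a^*u'\rangle=\Phi\langle u,u'\rangle .
\]
If $u'=b\,m_l$ with $l<n$, then
\[
\langle Fu,u'\rangle=\langle Fb^*u,m_l\rangle=\Phi\langle b^*u,m_l\rangle=\Phi\langle u,u'\rangle .
\]
The remaining case $u=u'=m_n$ is the definition of $\Phi$.
\end{proof}

For $k\ge1$, put
\begin{equation}\label{eps}
\varepsilon_k=\begin{cases}2xy,&\text{if $k$ is odd,}\\ 2(2-z),&\text{if $k$ is even.}\end{cases}
\end{equation}
The following identity is the main computation. It is an analogue for the Klein bottle of the product-to-sum formula of Frohman and Gelca \cite{FG} for the torus.

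\begin{Prop}\label{key}
For $k\ge1$, we have $\Phi\,T_k(w)=\lambda_kT_k(w)-(-1)^k\varepsilon_k$.
\end{Prop}

\begin{proof}
First we express $\Phi(w^k)$ through a transfer matrix. Realize the Klein bottle as the quotient of $(\mathbb R/2k\Z)\times[-1,1]$, with coordinates $(t,r)$, by $(t,\pm1)\sim(t+k,\pm1)$. The two bands are $r\le0$ and $r\ge0$. The union of the two copies of $m_k$ consists of the segments $t\in\Z$, and $\langle Fm_k,m_k\rangle$ is the state sum of Definition~\ref{hoop} for the circle $r=0$.

The map $(t,r)\mapsto t\bmod k$ fibres the Klein bottle over a circle, with fibres of type $w$. Each fibre meets $r=0$ in two points, which divide it into a positive and a negative semicircle. Cutting along the fibre $t\equiv\frac12$ gives an annulus with two marked points on each boundary circle. The Klein bottle is recovered by gluing these circles by a reflection, which exchanges the two marked points and preserves each semicircle. For a diagram $\alpha$ from $1$ to $1$ in this annulus, let $\cl(\alpha)$ be the weight of the curves obtained by the gluing. Extend $\cl$ linearly to $\A(1,1)$.

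Cut the annulus further along the fibres $t\equiv i+\frac12$. The $i$th of the $k$ pieces contains the crossings $i$ and $i+k$. Let $u_\pm\in\A(0,1)$ be the arcs running along the positive and the negative semicircle. Read each piece in the direction of increasing $t$. The signs $(\sigma_i,\sigma_{i+k})=(1,1)$ give the diagram $u_-u_+^*$ with coefficient $q$. The signs $(-1,-1)$ give $u_+u_-^*$ with coefficient $q^{-1}$. The two mixed choices give $\Omega$ and $\Omega^{-1}$, each with coefficient $1$. Hence
\begin{equation}\label{transfer}
\Phi(w^k)=\cl(Y^k),\qquad Y=\Omega+\Omega^{-1}+q\,u_-u_+^*+q^{-1}u_+u_-^* .
\end{equation}
Neither $Y$ nor $\cl$ depends on $k$. Since $\cl(1)=z$, \eqref{transfer} holds for $k=0$ too. Therefore $\Phi\,T_k(w)=\cl(T_k(Y))$.

Next we compute $\cl$. The algebra $\A(1,1)$ acts on the space $V$ with basis $u_+,u_-$, where a non-contractible circle is replaced by $w$. Explicitly,
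\[
\Omega u_\pm=u_\mp,\qquad u_\pm^*u_\pm=d,\qquad u_\pm^*u_\mp=w .
\]
The gluing preserves the semicircles. So for signs $\epsilon,\epsilon'$,
\[
\cl(u_\epsilon o^ju_{\epsilon'}^*)=w^j\,u_{\epsilon'}^*u_\epsilon=\tr_V(u_\epsilon o^ju_{\epsilon'}^*).
\]
The curves $d,w,x,y,z$ have degrees $0,0,1,1,2$ over the base circle, up to sign. If $j$ is even, $\Omega^j$ closes up to one curve of degree two, so $\cl(\Omega^j)=z$. If $j$ is odd, it closes up to two disjoint curves of degree one. These are one-sided, so they cannot be isotopic, and $\cl(\Omega^j)=xy$. Also, $\tr_V(\Omega^j)$ is $2$ for even $j$ and $0$ for odd $j$. Thus the functional $\chi=\cl-\tr_V$ vanishes on diagrams of rank $0$, and
\[
\chi(\Omega^j)=\begin{cases}xy,&\text{if $j$ is odd,}\\ z-2,&\text{if $j$ is even.}\end{cases}
\]
Modulo diagrams of rank $0$, we have $T_k(Y)\equiv\Omega^k+\Omega^{-k}$. Hence $\chi(T_k(Y))=-(-1)^k\varepsilon_k$.

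Finally, the matrix of $Y$ on $V$ is
\[
\begin{pmatrix}q^{-1}w&2+q^{-1}d\\ 2+qd&qw\end{pmatrix}
=\begin{pmatrix}q^{-1}w&1-q^{-2}\\ 1-q^2&qw\end{pmatrix}.
\]
Its trace is $(q+q^{-1})w$ and its determinant is $w^2-2+q^2+q^{-2}$. If $w=s+s^{-1}$, its eigenvalues are therefore $qs+q^{-1}s^{-1}$ and $qs^{-1}+q^{-1}s$. So
\[
\tr_V T_k(Y)=(q^k+q^{-k})(s^k+s^{-k})=\lambda_kT_k(w).
\]
Adding $\chi(T_k(Y))$ gives the result.
\end{proof}

\begin{Cor}\label{ck}
For $k\ge1$,
\[
c_k=T_k(w)-\frac{\varepsilon_k}{T_k(d)-(-1)^kz}.
\]
\end{Cor}

\begin{proof}
Call the right hand side $E_k$, and put $E_0=1$. Since $\lambda_k-z=(-1)^k(T_k(d)-(-1)^kz)$ and $\Phi(1)=z$, Proposition~\ref{key} gives $\Phi E_k=\lambda_kE_k$ for all $k\ge0$. Each $E_k$ is monic of degree $k$ in $w$. So $w^k-E_k$ is a $K_0$-linear combination of $E_0,\dots,E_{k-1}$, and is killed by $P_k(\Phi)$. By Lemma~\ref{Phi},
\[
c_k=\langle P_k(F)m_k,m_k\rangle=P_k(\Phi)\,w^k=P_k(\Phi)E_k=E_k.\qedhere
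\]
\end{proof}

\begin{Theorem}\label{mainMb}
Let $0\le e\le n$, and let $\varepsilon_k$ be as in \eqref{eps}. In $\Z[d,x,y,z,w]$,
\[
\det G_{n,e}=\prod_{k=1}^{e}\Delta_k^{\,N(n,k)}\prod_{k=e+1}^{n}\Big(\big(T_k(d)^2-z^2\big)\big(T_{2k}(d)-2\big)^{e}\Big)^{N(n,k)},
\]
where
\[
\Delta_k=\big(T_k(d)+(-1)^kz\big)\Big(\big(T_k(d)-(-1)^kz\big)T_k(w)-\varepsilon_k\Big)\big(T_{2k}(d)-2\big)^{k-1}.
\]
In particular, the Gram determinant of type $\Mb$ is
\[
\det G_n=\prod_{k=1}^n\Delta_k^{\binom{2n}{n-k}}.
\]
\end{Theorem}

\begin{proof}
By Theorem~\ref{reduce},
\[
\det G_{n,e}=\det\Gamma_{n,0}(z)\prod_{l=1}^e c_l^{\,N(n,l)}\det\Gamma_{n,l}(1).
\]
Insert Theorem~\ref{celldet} and collect the factors with exponent $N(n,k)$. For $k>e$, they give $(T_k(d)^2-z^2)(T_{2k}(d)-2)^e$. For $k\le e$, they give $(T_k(d)^2-z^2)\,c_k\,(T_{2k}(d)-2)^{k-1}$, which is $\Delta_k$ by Corollary~\ref{ck}. Since $d$ is transcendental over $\C(x,y,z,w)$, the equality is an identity of polynomials.
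\end{proof}

The case $e=n$ is Chen's conjecture, and the case $e=1$ is the conjecture of \cite{IM}. For example,
\begin{align*}
\det G_1&=(d-z)\big((d+z)w-2xy\big),\\
\det G_2&=(\det G_1)^4\,d^2(d^2-4)(d^2-2+z)\big((d^2-2-z)(w^2-2)-2(2-z)\big).
\end{align*}
Specializing Theorem~\ref{mainMb} gives the following criterion.

\begin{Cor}
Let $d,x,y,z,w$ be elements of an arbitrary field. Then $G_n$ is non-singular if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] $T_{2k}(d)\ne2$ for $2\le k\le n$;
\item[(b)] $T_k(d)\ne(-1)^{k+1}z$ and $(T_k(d)-(-1)^kz)T_k(w)\ne\varepsilon_k$ for $1\le k\le n$.
\end{enumerate}
\end{Cor}

\section{A factorization for the disc with two holes}

We represent the holes by points. Following \cite{PZ}, two systems of chords are identified when they have the same ends and corresponding chords separate the holes in the same way.

\begin{Defn}\cite{PZ}
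A \emph{state} on $2n$ points is a non-crossing system of $n$ chords in a disc, together with a choice of a complementary region for each of two points $p_1,p_2$. Gluing two states $u,u'$ along the boundary gives disjoint circles on a sphere with four points $p_1,p_2,p_1',p_2'$. Each circle divides these points into two sets, and receives a variable according to the table
\[
\begin{array}{c|cccccc}
\text{one of the sets}&\emptyset&\{p_i\}&\{p_i'\}&\{p_1,p_2\}&\{p_1,p_1'\}&\{p_1,p_2'\}\\ \hline
\text{variable}&d&x_i&y_i&z&w_1&w_2
\end{array}
\]
Let $\langle u,u'\rangle$ be the product of these variables. Let $D_n$ be the determinant of the matrix $(\langle u,u'\rangle)$, indexed by all states on $2n$ points.
\end{Defn}

We write $\mathbf x$ for the list $x_1,x_2,y_1,y_2,z,w_1,w_2$, and take $K=\C(q,\mathbf x)$. Let $M_n$ be the $K$-space with basis the states on $2n$ points. Diagrams act as collars, a closed curve being replaced by $d$, $x_1$, $x_2$ or $z$ according to the points it encloses. Define $M'$ in the same way with $y_i$ in place of $x_i$. As in section~4, the form is invariant.

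For $l\ge1$, fix a state $s_l$ on $2l$ points whose $l$ chords all separate $p_1$ from $p_2$. Its chords are parallel, and the two points lie in the two extreme regions. There are exactly $2l$ such states, namely the $\Omega^js_l$ with $j\in\Z/2l\Z$. In any state, a chord which does not separate $p_1$ from $p_2$ cuts off a disc containing neither the points nor a separating chord. So the states on $2n$ points with $l\ge1$ separating chords are the $a\,\Omega^js_l$ with $a\in B(n,l)$ and $j\in\Z/2l\Z$, each occurring once. Those with no separating chord are the $a\,m_0$ with $a\in B(n,0)$, where $m_0$ is the state without chords.

Let $I=\{0\}\cup\{(l,\omega)\mid l\ge1,\ \omega^{2l}=1\}$. Put $m_0'=m_0$ and
\[
m_{(l,\omega)}=\sum_{j\in\Z/2l\Z}\omega^{-j}\Omega^js_l,\qquad
m'_{(l,\omega)}=\frac1{2l}\sum_{j\in\Z/2l\Z}\omega^{j}\Omega^js_l .
\]
These elements satisfy the assumptions of section~3. The two changes of basis from the states have mutually inverse determinants, so Theorem~\ref{reduce} computes $D_n$. By invariance,
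\begin{equation}\label{ckw}
c_{(k,\omega)}=\langle v_{(k,\omega)},s_k\rangle .
\end{equation}

The denominators in \eqref{proj} are far larger than those which really occur. To find the true ones, we use both central elements. Fix $k\ge1$, and write $\gamma_l=T_{2l}(d)=q^{2l}+q^{-2l}$. Put
\[
Q_l=F^2+\bar F^2-\gamma_lF\bar F+\gamma_l^2-4,\qquad Q=\prod_{l=1}^{k-1}Q_l ,
\]
\[
\theta=\prod_{l=1}^{k-1}(\gamma_l-\gamma_k),\qquad g_k(t)=\prod_{l=1}^{k-1}(\gamma_l-t^2-t^{-2}).
\]
A direct expansion shows that the substitution $F\mapsto q^jt+q^{-j}t^{-1}$, $\bar F\mapsto q^{-j}t+q^jt^{-1}$ sends
\begin{equation}\label{Qvalue}
Q_l\longmapsto(\gamma_l-\gamma_j)(\gamma_l-t^2-t^{-2}).
\end{equation}

The next lemma controls the denominators of an annular analogue of the Jones--Wenzl projector. Projectors of this kind, for certain quotients of $\A(k,k)$, were constructed in \cite{LM}.

\begin{Lemma}\label{divide}
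There is a $Z\in\A(k,k)$ such that $Q-\theta Z$ is a $\Lambda$-linear combination of diagrams of rank $0$.
\end{Lemma}

\begin{proof}
Let $\bar\A$ be the quotient of $\A(k,k)$ by the span of the diagrams of rank $0$. Let $J_l\subseteq\bar\A$ be the ideal spanned by the diagrams of rank at most $l$, so that $J_0=0$. Right multiplication by $\Omega$ permutes the diagrams of positive rank freely, since a full twist changes the winding of the arcs joining the two boundary circles. Hence $\bar\A$ is a free right module over the unique factorization domain $S=\Lambda[t,t^{-1}]$, where $t$ acts as $\Omega$.

On $J_l/J_{l-1}$, let $\tau$ be the operator $a\Omega^ib^*\mapsto a\Omega^{i+1}b^*$, in the notation of \eqref{normal}. By Lemma~\ref{central} and \eqref{twist}, the central elements $F$, $\bar F$ and $\Omega^{2k}$ act on $J_l/J_{l-1}$ as
\[
q^l\tau+q^{-l}\tau^{-1},\qquad q^{-l}\tau+q^l\tau^{-1}\qquad\text{and}\qquad\tau^{2l},
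\]
respectively. So $J_l/J_{l-1}$ is killed by $Q_l$, by \eqref{Qvalue}. It is also killed by the central element
\[
R_l=T_{2l}(F)-q^{2l^2}\Omega^{2k}-q^{-2l^2}\Omega^{-2k}.
\]
Thus both $Q$ and $R=\prod_{l=1}^{k-1}R_l$ annihilate $J_{k-1}$.

Modulo $J_{k-1}$, Lemma~\ref{central}(b) gives $Q\equiv\theta g_k(\Omega)$ and $R\equiv r(\Omega)$, where
\[
r(t)=\prod_{l=1}^{k-1}\big(q^{2kl}t^{2l}+q^{-2kl}t^{-2l}-q^{2l^2}t^{2k}-q^{-2l^2}t^{-2k}\big).
\]
It follows that
\[
Q\,r(\Omega)=QR=RQ=R\,\theta g_k(\Omega)\qquad\text{in }\bar\A .
\]
The leading coefficient of $r(t)$ is a unit of $\Lambda$, so $r(t)$ is coprime to $\theta$ in $S$. Therefore every coordinate of $Q$ in an $S$-basis of $\bar\A$ is divisible by $\theta$.
\end{proof}

For $\omega^{2k}=1$, define
\begin{equation}\label{fkw}
f_{k,\omega}=\begin{cases}\big(T_k(d)-(-1)^k\omega z\big)\,g_k(\omega)\,c_{(k,\omega)},&\text{if }\omega=\pm1,\\[2pt]
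g_k(\omega)\,c_{(k,\omega)},&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{proj} and \eqref{ckw}, this is given by a finite formula which involves only states on $2k$ points.

\begin{Prop}\label{poly}
We have $f_{k,\omega}\in\C[d,\mathbf x]$ and $f_{k,\omega}=f_{k,\omega^{-1}}$.
\end{Prop}

\begin{proof}
Write $\iota=(k,\omega)$. Call a vector of $M_k$ \emph{integral} if its coordinates in the basis of states lie in $\Lambda[\mathbf x]$. By Lemma~\ref{scalar} and \eqref{Qvalue}, $Q_l$ maps $M^{<l+1}$ into $M^{<l}$ for $l\ge1$, and $F-z$ kills $M^{<1}$. So $(F-z)Q$ kills $M^{<k}$, and Proposition~\ref{lowest} gives
\[
(F-z)Q\,m_\iota=(F-z)Q\,v_\iota=(\lambda_\iota-z)\,\theta g_k(\omega)\,v_\iota .
\]
Diagrams of rank $0$ send $m_\iota$ into $M^{<1}$. By Lemma~\ref{divide}, the left hand side therefore equals $\theta(F-z)Zm_\iota$. Cancelling $\theta$, we see that $(\lambda_\iota-z)g_k(\omega)v_\iota$ is integral. The same argument with $\bar F-z$ shows that $(\bar\lambda_\iota-z)g_k(\omega)v_\iota$ is integral.

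If $\omega=\pm1$, then $\lambda_\iota-z=\pm(T_k(d)-(-1)^k\omega z)$. If $\omega\ne\pm1$, then $\lambda_\iota-z$ and $\bar\lambda_\iota-z$ are coprime in $\Lambda[\mathbf x]$, and so $g_k(\omega)v_\iota$ is integral. In both cases, $f_{k,\omega}\in\Lambda[\mathbf x]$ by \eqref{ckw}.

The properties which characterize $v_\iota$ in Proposition~\ref{lowest} involve $q$ only through $d$. Hence $v_\iota$ and $f_{k,\omega}$ are fixed by $q\mapsto q^{-1}$, and $f_{k,\omega}\in\C[d,\mathbf x]$.

Finally, take the reflection of the disc which preserves each chord of $s_k$. It preserves the form and the ranks of diagrams, fixes $s_k$, and replaces $\Omega$ by $\Omega^{-1}$. By Proposition~\ref{lowest}, it sends $v_{(k,\omega)}$ to $v_{(k,\omega^{-1})}$. Now \eqref{ckw} gives $f_{k,\omega}=f_{k,\omega^{-1}}$.
\end{proof}

\begin{Lemma}\label{primitive}
The greatest common divisor of the coefficients of $D_n$ is $1$. Further, $c_{(k,\omega)}$ is a monic polynomial of degree $k$ in $w_1$.
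\end{Lemma}

\begin{proof}
Two states on $2n$ points give at most $n$ circles, with equality only if they have the same chords. In that case, the circle through a chord has variable $d$ or $w_1$ if and only if, for $i=1,2$, the points $p_i$ and $p_i'$ lie on the same side of that chord. So $\langle u,u'\rangle$ has degree $n$ in the two variables $d,w_1$ exactly when $u=u'$. The product of the diagonal entries thus occurs in $D_n$ with coefficient $1$.

Similarly, $\langle u,s_k\rangle$ has degree less than $k$ in $w_1$ unless $u=s_k$, when it equals $w_1^k$. The coordinates of $v_{(k,\omega)}$ do not involve $w_1$, and the coordinate of $s_k$ is $1$. The second assertion follows from \eqref{ckw}.
\end{proof}

\begin{Theorem}\label{mainPZ}
For $k\ge1$, let $H_k=\prod_{\omega^{2k}=1}f_{k,\omega}$. Then $H_k\in\Z[d,\mathbf x]$, and
\[
D_n=\prod_{k=1}^nH_k^{\binom{2n}{n-k}}\qquad\text{for all }n\ge1 .
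\]
Each of the $2k$ factors $f_{k,\omega}$ of $H_k$ is a polynomial over $\C$, of degree $k$ in $w_1$, and $f_{k,\omega}=f_{k,\omega^{-1}}$.
\end{Theorem}

\begin{proof}
By Theorems~\ref{reduce} and~\ref{celldet}, $D_n=\prod_{k=1}^n\tilde H_k^{\,N(n,k)}$, where
\[
\tilde H_k=\big(T_k(d)^2-z^2\big)\prod_{l=1}^{k-1}\ \prod_{\eta^{2l}=1}\big(\gamma_k-\eta^2-\eta^{-2}\big)\prod_{\omega^{2k}=1}c_{(k,\omega)} .
\]
The identity $\prod_{\xi^l=1}(t+t^{-1}-\xi-\xi^{-1})=t^l+t^{-l}-2$ gives
\[
\prod_{\eta^{2l}=1}\big(\gamma_k-\eta^2-\eta^{-2}\big)=\big(q^{2kl}+q^{-2kl}-2\big)^2
=\prod_{\omega^{2k}=1}\big(\gamma_l-\omega^2-\omega^{-2}\big).
\]
So the double product in $\tilde H_k$ is $\prod_{\omega^{2k}=1}g_k(\omega)$. The two extra factors in \eqref{fkw}, for $\omega=\pm1$, have product $T_k(d)^2-z^2$. Hence $\tilde H_k=H_k$.

By Proposition~\ref{poly}, $H_n\in\C[d,\mathbf x]$. We also have
\[
H_n=D_n\Big/\prod_{k<n}H_k^{\,N(n,k)}.
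\]
By induction on $n$, $H_n$ has rational coefficients. By Gauss's lemma and Lemma~\ref{primitive}, it has content $1$, and so $H_n\in\Z[d,\mathbf x]$. The last assertion follows from Proposition~\ref{poly} and Lemma~\ref{primitive}.
\end{proof}

\begin{example}
For $\omega=\pm1$,
\[
f_{1,\omega}=(d+\omega z)(w_1+\omega w_2)-(x_1+\omega x_2)(y_1+\omega y_2),
\]
and $D_1=f_{1,1}f_{1,-1}$. By Theorem~\ref{mainPZ}, $D_1^{\binom{2n}{n-1}}$ divides $D_n$ for every $n\ge1$, and $H_{n-1}^{2n}$ divides $D_n$ for every $n\ge2$.
\end{example}

\begin{rem}
Theorem~\ref{mainPZ} establishes the binomial multiplicities predicted in \cite{PZ}. It does not decompose the $f_{k,\omega}$ into irreducible polynomials, and we make no claim about the conjectures of \cite{PZ} on the shape of the irreducible factors. Nor do we know a closed expression for $f_{k,\omega}$ as short as the one in Corollary~\ref{ck}.
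\end{rem}

\begin{thebibliography}{99}

\bibitem{BIMP} R.~P. Bakshi, D.~Ibarra, S.~Mukherjee and J.~H. Przytycki, \emph{A generalization of the Gram determinant of type $A$}, Topology Appl. \textbf{295} (2021), 107663.

\bibitem{CP} Q.~Chen and J.~H. Przytycki, \emph{The Gram determinant of the type $B$ Temperley--Lieb algebra}, Adv. in Appl. Math. \textbf{43} (2009), 156--161.

\bibitem{CIM} A.~Christiana, D.~Ibarra and G.~Montoya-Vega, \emph{Chebyshev polynomials and Gram determinants from the M\"obius band}, preprint, 2025.

\bibitem{DGG} P.~Di Francesco, O.~Golinelli and E.~Guitter, \emph{Meanders and the Temperley--Lieb algebra}, Comm. Math. Phys. \textbf{186} (1997), 1--59.

\bibitem{FG} C.~Frohman and R.~Gelca, \emph{Skein modules and the noncommutative torus}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4877--4888.

\bibitem{GL} J.~J. Graham and G.~I. Lehrer, \emph{The representation theory of affine Temperley--Lieb algebras}, Enseign. Math. (2) \textbf{44} (1998), 173--218.

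\bibitem{IM} D.~Ibarra and G.~Montoya-Vega, \emph{A study of Gram determinants in knot theory}, preprint, 2024.

\bibitem{Jo} V.~F.~R. Jones, \emph{The annular structure of subfactors}, in: Essays on geometry and related topics, Monogr. Enseign. Math. \textbf{38} (2001), 401--463.

\bibitem{Ka} L.~H. Kauffman, \emph{State models and the Jones polynomial}, Topology \textbf{26} (1987), 395--407.

\bibitem{LM} A.~Langlois-R\'emillard and A.~Morin-Duchesne, \emph{Uncoiled affine Temperley--Lieb algebras and their Wenzl--Jones projectors}, preprint, 2023.

\bibitem{Li} W.~B.~R. Lickorish, \emph{Invariants for $3$-manifolds from the combinatorics of the Jones polynomial}, Pacific J. Math. \textbf{149} (1991), 337--347.

\bibitem{MS} P.~Martin and H.~Saleur, \emph{On an algebraic approach to higher-dimensional statistical mechanics}, Comm. Math. Phys. \textbf{158} (1993), 155--190.

\bibitem{MSA} A.~Morin-Duchesne and Y.~Saint-Aubin, \emph{A homomorphism between link and XXZ modules over the periodic Temperley--Lieb algebra}, J. Phys. A \textbf{46} (2013), 285207.

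\bibitem{Book} J.~H. Przytycki, R.~P. Bakshi, D.~Ibarra, G.~Montoya-Vega and D.~Weeks, \emph{Lectures in knot theory: an exploration of contemporary topics}, Universitext, Springer, 2024.

\bibitem{PZ} J.~H. Przytycki and X.~Zhu, \emph{Gram determinant of planar curves}, Involve \textbf{3} (2010), 149--170.

\bibitem{RS} H.~Rui and L.~Song, \emph{The representations of quantized walled Brauer algebras}, arXiv preprint, March 2014.

\end{thebibliography}
\end{document}
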